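# Inertia and memory of quantum fluctuations in the hydrodynamics of a dipolar Bose-Einstein condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantum fluctuations usually enter the hydrodynamics of a dipolar Bose-Einstein condensate (BEC) as the Lee-Huang-Yang pressure, which follows the local density instantly. We derive the dynamical law for the fluctuation stress from the many-body Hamiltonian, to first order in $\sqrt{na^3}$ and with no new interaction constant. For slow flows of any amplitude the stress has an inertial part, fixed by seven elementary functions of the dipolar strength $\epsilon=a_{dd}/a<1$. For weak flows of any frequency it is given by an explicit memory kernel. The equations have one stable sound branch, whose curvature is found for every direction. The second wave of earlier extended hydrodynamics is replaced by a two-phonon continuum. The response becomes singular as $\epsilon\to1$. One inertial coefficient diverges logarithmically, the continuum grows as $\omega^{-2}$, and the Beliaev $k^5$ damping turns into a $k^3$ law. A slow shear then creates quasiparticles at a rate quadratic in the shear rate.

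---

All hydrodynamic models balance mass and momentum. What distinguishes one medium from another is the law for the stress. In the Gross-Pitaevskii theory the stress consists of the mean-field pressure and the Bohm tensor [1]. Correlations add a further stress, which need not follow the flow instantly. In the electron liquid it is viscoelastic [2]. For bosons with contact interaction the viscoelastic spectra were calculated in Refs. [3,4], and the static gradient correction was found by Braaten and Nieto [5].

Fluctuations are especially important in dipolar gases, where they stabilize droplets [6]. The standard theory takes the Lee-Huang-Yang (LHY) energy of the uniform gas [7,8] at the local, instantaneous density [8,9]. The limits of this step for fast processes were recently stressed in Ref. [10]. The corresponding shift of the sound velocity is known [8,11,12], and it has been rederived for a general class of short-range potentials [13]. Pastukhov [11] also obtained the $k^5$ damping of dipolar phonons. His coefficient diverges at the stability threshold $\epsilon=1$.

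Andreev [14] proposed to treat the fluctuation stress $T_{qf}^{\alpha\beta}$ as a dynamical field. He truncated the chain of moment equations at the third rank tensor and introduced an undetermined constant $g_2$. That model predicts a second wave and new instabilities. Here we keep the aim of a dynamical stress, but calculate it in a controlled expansion. To our knowledge, the inertial stress, the memory kernel, the curvature of the spectrum and the threshold laws below are new for the dipolar gas. The derivations are in the Supplementary materials. They are perturbative, and no mathematical bound on higher loop orders is claimed.

*We begin with the Hamiltonian and state the hydrodynamic equations.* In units $\hbar=m=1$,

$$\hat H=\sum_i\Big(\frac{\hat{\mathbf p}_i^2}{2}+V_{ext}(\mathbf r_i,t)\Big)+\frac12\sum_{i\ne j}V(\mathbf r_i-\mathbf r_j).\tag{1}$$

The gas starts in its ground state. For a dilute gas polarized along $z$, the Fourier transform of the pseudopotential is [15]

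$$V_{\mathbf p}=gf,\qquad f=1-\epsilon+3\epsilon x^2,\qquad x=p_z/p,\qquad g=4\pi a,\tag{2}$$

and we take $0\le\epsilon<1$. The Bogoliubov energy and structure factor are

$$E=\sqrt{e(e+2nV_{\mathbf p})},\qquad S=e/E,\qquad e=p^2/2 .$$

We write $c_0^2=gn$, $\int_{\mathbf p}=\int d^3p/(2\pi)^3$, and $\langle\cdots\rangle$ for the average over directions $\hat{\mathbf p}$. The small parameter is

$$\kappa=\frac{c_0^3}{\pi^2n}=8\sqrt{na^3/\pi}.$$

Let $n$ and $n\mathbf v$ be the total density and current. Put $\sigma=\ln n$ and $u_{\alpha\beta}=\partial_\alpha v_\beta$. The equations of motion are

$$\partial_tn+\nabla\!\cdot\!(n\mathbf v)=0,\qquad n(\partial_t+\mathbf v\!\cdot\!\nabla)v_\beta+\partial_\alpha\big(T_0^{\alpha\beta}+T_{qf}^{\alpha\beta}\big)=-n\partial_\beta(V_{ext}+V*n),\tag{3}$$

where $T_0^{\alpha\beta}=-\frac n4\partial_\alpha\partial_\beta\sigma$ is the Bohm tensor. Suppose the flow varies slowly on the length $1/c_0$ and the time $1/c_0^2$. Then the fluctuations contribute the Lagrangian density

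$$L=-\mathcal E(n)+\tfrac12\Pi^{\alpha\beta}u_{\alpha\beta}-\tfrac12\Xi^\alpha\partial_\alpha\sigma,\qquad \Pi^{\alpha\beta}=M^{\alpha\beta\gamma\delta}u_{\gamma\delta},\qquad \Xi^\alpha=C^{\alpha\beta}\partial_\beta\sigma,\tag{4}$$

where $\mathcal E$ is the LHY energy. The stress is

$$\begin{aligned}T_{qf}^{\alpha\beta}={}&\delta^{\alpha\beta}(L-n\partial_nL-\nabla\!\cdot\!\boldsymbol\Xi)+\Xi^\alpha\partial_\beta\sigma\\&-\partial_t\Pi^{\alpha\beta}-\partial_\gamma(v_\gamma\Pi^{\alpha\beta})+u_{\gamma\alpha}\Pi^{\gamma\beta}-\Pi^{\alpha\gamma}u_{\beta\gamma},\end{aligned}\tag{5}$$

with $\partial_n$ taken at fixed $u$ and $\nabla\sigma$. The amplitude of the flow is arbitrary. The omitted terms are of order $\kappa^2$, or of fourth order in gradients up to a logarithm. The second line of Eq. (5) is the inertia of the fluctuations. It has the structure of the Green-Naghdi stress of shallow water [16].

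The tensors $M$ and $C$ are fixed by the structure factor:

$$M^{\alpha\beta\gamma\delta}u_{\alpha\beta}u_{\gamma\delta}=\int_{\mathbf p}\frac{\dot S^2}{8ES^2},\qquad \dot S=-u_{\alpha\alpha}\,n\frac{\partial S}{\partial n}-u_{\alpha\beta}\,p_\beta\frac{\partial S}{\partial p_\alpha},\tag{6}$$

$$C^{\alpha\beta}k_\alpha k_\beta=\int_{\mathbf p}\Big[\frac{e\,(1+2S^2+5S^4)}{32S^3}(\mathbf k\!\cdot\!\nabla_{\mathbf p}S)^2-\frac{k^2}{12}(1-S)^2(2+S)\Big].\tag{7}$$

These two formulas also hold for other weak potentials, under the conditions given in the Supplementary materials. The static term (7) is the anisotropic form of the term of Ref. [5]. We need it to close the equations.

For the dipolar potential (2), define

$$B_\perp=1-\epsilon+6\epsilon x^2,\qquad B_z=B_\perp-3\epsilon,\qquad \mathbf b=(B_\perp\hat{\mathbf p}_\perp,\;B_zx),\qquad \lambda=2b_\alpha u_{\alpha\beta}\hat p_\beta-fu_{\alpha\alpha}.$$

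Then $\mathcal E=\frac8{15}\kappa nc_0^2\langle f^{5/2}\rangle$ [7,8], and

$$Muu=\frac{\kappa n}{48c_0^2}\langle\lambda^2f^{-3/2}\rangle,\qquad Ckk=\frac{\kappa nk^2}{144}G,\qquad G=\big\langle45(\hat{\mathbf k}\!\cdot\!\mathbf b)^2f^{-1/2}-32f^{3/2}\big\rangle.\tag{8}$$

At $\epsilon=0$ we get $G=-17$. The gradient energy is then $-\frac{17}{9}\sqrt{na^3/\pi}\,(\nabla\sqrt n)^2$, which reproduces Eq. (2) of Ref. [5].

Let $i,j\in\{x,y\}$, and let $\bar u_{ij}$ be the symmetric traceless part of $u_{ij}$. Averaging over the azimuth gives

$$\begin{aligned}\langle\lambda^2f^{-3/2}\rangle={}&m_1u_{zz}^2+2m_2u_{zz}u_{ii}+m_3(u_{ii})^2+m_4\bar u_{ij}\bar u_{ij}\\&+m_5u_{iz}u_{iz}+2m_6u_{iz}u_{zi}+m_7u_{zi}u_{zi},\end{aligned}\tag{9}$$

where $m_l=\int_0^1P_l\,f^{-3/2}dx$. In the table, $A_\perp=B_\perp(1-x^2)-f$ and $A_z=2B_zx^2-f$. All the integrals are elementary, see Eq. (S11).

| $l$ | $P_l$ | $m_l$ at $\epsilon=0$ | $m_l$ as $\epsilon\to1$ |
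|---|---|---|---|
| 1 | $A_z^2$ | $7/15$ | $7\sqrt3/6$ |
| 2 | $A_zA_\perp$ | $-1/15$ | $-\sqrt3/3$ |
| 3 | $A_\perp^2$ | $1/5$ | $\sqrt3/6$ |
| 4 | $B_\perp^2(1-x^2)^2$ | $8/15$ | $2\sqrt3/3$ |
| 5 | $2B_\perp^2x^2(1-x^2)$ | $4/15$ | $2\sqrt3/3$ |
| 6 | $2B_\perp B_zx^2(1-x^2)$ | $4/15$ | $-\sqrt3/3$ |
| 7 | $2B_z^2x^2(1-x^2)$ | $4/15$ | $\sqrt3\,\big[\ln\frac{12}{1-\epsilon}-\frac{13}3\big]$ |

One consequence has no analogue for contact interaction. Turning the polarization at angular velocity $\Omega$ acts on the fluctuations like the rigid rotation $u_{xz}=-u_{zx}=\Omega$. The Lagrangian then gains $\mathcal I\Omega^2/2$, with

$$\mathcal I=\frac{3\kappa n\epsilon^2}{8c_0^2}\int_0^1x^2(1-x^2)f^{-3/2}dx.\tag{10}$$

A uniform, vortex-free dipolar superfluid therefore has a moment of inertia per unit volume. It is zero in the local LHY theory.

*Fast flows reveal the memory of the fluctuations.* Consider a weak flow of long wavelength and any frequency $\omega\gg c_0k$. The stress is the LHY pressure plus $i\omega\Pi^{\alpha\beta}$, where $\Pi=M(\omega)u$ and

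$$M(\omega)uu=\frac{\kappa n}{48c_0^2}\big\langle\lambda^2f^{-3/2}F(y)\big\rangle,\qquad y=\frac{\omega}{4c_0^2f},\tag{11}$$

$$F(y)=\frac3{y^2}+\frac{3y^2}{W}\left[\frac{\operatorname{artanh}R^{-1/2}+i\pi/2}{R^{5/2}}-\frac{\arctan\sqrt{R-1}}{(R-1)^{5/2}}\right].\tag{12}$$

Here $\omega>0$, $W=\sqrt{1+4y^2}$, $R=(1+W)/2$, and $F(0)=1$. The tensor $-i\omega M(\omega)$ contains all the frequency-dependent viscosities of the gas at zero temperature.

*Next we find the spectrum of the uniform gas.* Let $\theta$ be the angle between $\mathbf k$ and $z$. Put $\mathsf M^{\beta\delta}=M^{\alpha\beta\gamma\delta}\hat k_\alpha\hat k_\gamma$. Linearization of Eqs. (3)-(5) gives

$$\omega^2=k^2\Big[\hat{\mathbf k}\cdot(1+k^2\mathsf M/n)^{-1}\hat{\mathbf k}\Big]\Big[c^2+\frac{k^2}4\Big(1+\frac{\kappa G}{36}\Big)\Big],\tag{13}$$

where $c^2=c_0^2[f_\theta+2\kappa\langle f^{5/2}\rangle]$ is the known sound velocity squared and $f_\theta=1-\epsilon+3\epsilon\cos^2\theta$.

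There is a single branch, and it is stable. Indeed, $\mathsf M\ge0$ by Eq. (6). The average $\langle f^{3/2}\rangle$ is convex in $\epsilon$, so it does not exceed its value $3\sqrt3/4$ at $\epsilon=1$. Hence $G\ge-24\sqrt3$, and $\omega^2>0$ for all $\mathbf k\ne0$ whenever $\kappa<\sqrt3/2$.

To first order in $\kappa$,

$$\omega^2=c^2k^2+\frac{k^4}4\,[1+\kappa\Lambda(\theta)]+O(k^6\ln k),\qquad \Lambda=\frac G{36}-\frac{f_\theta\,\mu}{12},\tag{14}$$

$$\mu=m_1\cos^4\theta+(2m_2+m_5+2m_6+m_7)\sin^2\theta\cos^2\theta+(m_3+\tfrac12m_4)\sin^4\theta .$$

The local LHY theory has $\Lambda=0$. We find instead $\Lambda=-23/45$ at $\epsilon=0$. As $\epsilon\to1$, $G$ tends to $-3\sqrt3/2$ in every direction, and

$$\Lambda\simeq-\frac{\sqrt3}{24}-\frac{\sqrt3}4\cos^2\theta\Big[\frac76\cos^4\theta+\frac12\sin^4\theta+\sin^2\theta\cos^2\theta\Big(\ln\frac{12}{1-\epsilon}-5\Big)\Big].\tag{15}$$

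The second wave and the instabilities of Ref. [14] do not appear. The last part of the Supplementary materials shows why: $g_2$ vanishes, and the dipolar source term of that model belongs to the Gross-Pitaevskii dynamics.

The extra degrees of freedom of the stress form a continuum. For $\omega\gg c_0k$ and $k\ll c_0$, the dynamic structure factor per unit volume is

$$\mathcal S(\mathbf k,\omega)=\frac{k^4}{512\pi^2c_0^3}\Big\langle\frac{\lambda_k^2}{f^{7/2}WR^{5/2}}\Big\rangle,\qquad \lambda_k=2(\hat{\mathbf k}\!\cdot\!\mathbf b)(\hat{\mathbf k}\!\cdot\!\hat{\mathbf p})-f.\tag{16}$$

It is flat for $\omega\ll(1-\epsilon)c_0^2$. At high frequency it equals $c_0^4k^4\langle\lambda_k^2\rangle/(8\pi^2\omega^{7/2})$, which is the anisotropic form of the tail known for contact gases [17].

*We now approach the stability threshold.* Put $c_z^2=(1+2\epsilon)c_0^2$ and $c_\perp^2=(1-\epsilon)c_0^2$. Then

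$$E^2=c_z^2p_z^2+\Delta_{\mathbf p}^2,\qquad \Delta_{\mathbf p}^2=c_\perp^2p_\perp^2+p^4/4 .$$

For $c_\perp\ll c_z$, the modes with $\mathbf p$ almost perpendicular to the dipoles are soft. They produce the logarithm in $m_7$ and three further effects.

First, the flat continuum is replaced at oblique angles by

$$\mathcal S=\frac{\sqrt3\,c_0k^4\sin^2\theta\cos^2\theta}{96\pi^2\omega^2},\qquad \max(c_\perp^2,c_0k)\ll\omega\ll c_0^2.\tag{17}$$

Second, the Beliaev law [18] for the damping $\Gamma=-\operatorname{Im}\omega$ changes. For $c_\perp\ll k\ll c_z\cos\theta$, the rate is proportional to $k^3$, with the angular factor given by Eq. (S12). Along the dipoles,

$$\Gamma=\frac{c_z^2k^3}{64\pi n}\,\Phi\Big(\frac{4c_\perp^2}{k^2}\Big),\qquad \Phi(0)=1,\qquad \Phi(\eta)\simeq\frac6{5\eta}\quad(\eta\gg1).\tag{18}$$

The function $\Phi$ is the single integral (S13). Its large-$\eta$ limit is the $k^5$ result of Ref. [11]. The divergence of that result at $\epsilon=1$ is thus resolved.

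Third, a slow steady deformation with $\partial_zv_x=\Omega$, or a rotation of the polarization at that rate, converts fluctuations into real quasiparticles. The mechanism is the analogue of Schwinger pair creation [19]. For $\Omega\ll c_0^2$, the number created per unit volume and time is

$$\dot n_{qp}=\Omega\int\frac{d^2p_\perp}{(2\pi)^3}|p_x|\exp\Big(-\frac{\pi\Delta_{\mathbf p_\perp}^2}{c_z\Omega|p_x|}\Big)\simeq\begin{cases}\dfrac{3c_z^3\Omega^4}{16\pi^5c_\perp^6},&\Omega\ll c_\perp^3/c_z,\\[2mm]\dfrac{c_z\Omega^2}{6\pi^3},&\Omega\gg c_\perp^3/c_z.\end{cases}\tag{19}$$

Equations (15) and (17)-(19) neglect the LHY shift of $c_\perp^2$, which is of order $\kappa c_0^2$. This shift must be small compared with $\max(c_\perp^2,p_\perp^2)$ for the modes involved.

As an example, take $^{164}$Dy with $a_{dd}=131a_B$, $a=150a_B$ and $n=10^{14}\,\mathrm{cm}^{-3}$. Then $\epsilon=0.87$ and $\kappa=0.032$, so the correction to the $k^4$ coefficient is of the order of a percent. The LHY shift of $c_\perp^2$ is here comparable with $c_\perp^2$ itself. Quantitative tests of the threshold laws therefore need a more dilute gas. The regime $\epsilon>1$, which includes droplets and the value $a=70a_B$ used in Ref. [14], is not covered by our results.

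*In conclusion,* the fluctuation stress of a dipolar BEC obeys a closed dynamical law, Eqs. (5), (8) and (11), that depends only on $a$ and $a_{dd}$. It goes two orders in gradients beyond the local LHY theory for nonlinear flows, and it holds at all frequencies for weak long-wavelength flows. The uniform gas remains stable for $\epsilon<1$. Near the threshold its inertia, its damping and its response to shear follow new laws.

## Supplementary materials

### Action for the total density and current

Couple the atoms to an auxiliary vector potential $\mathbf A_{ext}$, which is set to zero at the end. Let $\mathcal W[V_{ext},\mathbf A_{ext}]$ be the generating functional. Its mean-field value is the stationary value of

$$\mathcal A_0=\int dt\,d^3r\Big[\frac{nv^2}2-\frac n8(\nabla\sigma)^2-\frac n2V*n-nV_{ext}+n\mathbf v\!\cdot\!\mathbf A_{ext}+\phi\,\big(\partial_tn+\nabla\!\cdot\!(n\mathbf v)\big)\Big].$$

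The stationarity conditions are the Gross-Pitaevskii equation and $\mathbf v=\nabla\phi-\mathbf A_{ext}$. Any pair $(n,\mathbf v)$ that obeys the continuity equation solves them for suitable sources.

Write the field as $e^{i\phi}[\sqrt n+(X+iP)/\sqrt2]$, and eliminate $V_{ext}$ with the Gross-Pitaevskii equation. The quadratic Hamiltonian is

$$H_2=\tfrac12PhP+\tfrac12X(h+2K)X+XDP-\tfrac12\operatorname{Tr}(h+K),\tag{S1}$$

$$h=-\frac{\nabla^2}2+\frac{\nabla^2\sqrt n}{2\sqrt n},\qquad K=\sqrt n\,V\sqrt n,\qquad D=\mathbf v\!\cdot\!\nabla+\tfrac12\nabla\!\cdot\!\mathbf v.$$

It depends only on $n$ and $\mathbf v$. Its vacuum action $\mathcal A_1[n,\mathbf v]$ is the one-loop part of $\mathcal W$.

To first order in $\mathcal A_1$, the functional $\mathcal W$ is therefore the stationary value of $\mathcal A_0+\mathcal A_1$. Its derivatives with respect to $-V_{ext}$ and $\mathbf A_{ext}$ are the total density and current. At a stationary point only the explicit dependence on the sources contributes, and these derivatives equal $n$ and $n\mathbf v$. So the stationarity equations hold for the total fields, including the depletion. Local terms of $\mathcal A_1$ give causal equations directly. In the linear response we take $\omega\to\omega+i0$.

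### General structure of the gradient expansion

We assume that $V_{\mathbf p}$ is even, and that it is smooth for $\mathbf p\neq0$ with $p^j\partial^jV_{\mathbf p}$ bounded. We also assume that it is bounded away from zero at small $p$, with $V_{\mathbf p}>0$ there, and that $E>0$ for $\mathbf p\ne0$. Potential (2) meets these conditions.

In the canonical variables $\rho=\sqrt{2n}\,X$ and $\vartheta=P/\sqrt{2n}$, the quadratic Lagrangian is

$$-\rho(\partial_t+\mathbf v\!\cdot\!\nabla)\vartheta-\frac n2(\nabla\vartheta)^2-\frac12\rho V\rho-\frac n8\Big(\nabla\frac\rho n\Big)^2 .$$

Expand $\mathcal A_1$ about a uniform state, to any order in the amplitude. Each term is a single loop, and its vertices contain $\vartheta$ only through $\nabla\vartheta$. At imaginary frequency $\nu$, the propagators of $\rho$ and $\nabla\vartheta$ are, up to phases,

$$\frac{np^2}{\nu^2+E^2},\qquad\frac{\nu p_\alpha}{\nu^2+E^2},\qquad\frac{p_\alpha p_\beta(V_{\mathbf p}+p^2/4n)}{\nu^2+E^2}.$$

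Let $Q^2=\nu^2+c_0^2p^2$. At small $Q$, the $j$th derivatives of the propagators are $O(Q^{-j})$ for $j\le2$ and $O(p^{2-j}Q^{-2})$ for $j>2$. With the measure $d\nu\,d^3p$, the Taylor coefficients in the external frequencies and momenta thus converge through third order. The fourth order diverges only logarithmically. Hence $\mathcal A_1$ is local up to terms of order $k^4\ln k$, although $V$ has a long range.

At large $p$, the term of order $K^j$ in the expansion of (S1) scales as $\int d^3p\,p^{2-2j}$, with $j\ge2$. Only the term with $j=2$ and no derivatives diverges. It is the second Born correction to $g$, and it is absorbed in $a$.

The local terms are restricted by symmetry, as in Ref. [20]. The dynamics (S1) is invariant under $\mathbf r\to\mathbf r-\mathbf r_0(t)$, $\mathbf v\to\mathbf v-\dot{\mathbf r}_0$ for arbitrary $\mathbf r_0(t)$. So $\mathbf v$ enters only through $u$ and $d_t=\partial_t+\mathbf v\cdot\nabla$, and $d_tn=-nu_{\alpha\alpha}$. Parity requires an even number of additional space derivatives. Time reversal requires an even total number of factors $u$ and $d_t$. Odd orders therefore vanish.

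At second order the possible terms are $uu$, $d_tu$, $\nabla\sigma\nabla\sigma$ and $\nabla\nabla\sigma$, with coefficients that depend on $n$. Integration by parts reduces the second to the first and the fourth to the third. This gives the form (4). The tensor $M$ can now be read off from uniform deformations, and $C$ from the static linear response.

### Inertial term

Take $v_\beta=r_\alpha u_{\alpha\beta}(t)$ and a uniform density with $\dot n=-nu_{\alpha\alpha}$. Expand $X$ and $P$ in plane waves with $\dot p_\alpha=-u_{\alpha\beta}p_\beta$, normalized in the comoving volume. The operator $\partial_t+D$ annihilates these waves. So (S1) splits exactly into one oscillator for each $\mathbf p$:

$$H_{\mathbf p}=\frac E2\Big(SP^2+\frac{X^2}S\Big)-\frac{e+nV_{\mathbf p}}2.\tag{S2}$$

The rescaling $X\to\sqrt S\,X$, $P\to P/\sqrt S$ turns it into

$$H_{\mathbf p}=Ec^\dagger c+\frac{E-e-nV_{\mathbf p}}2-\frac{i\dot S}{4S}\,(c^{\dagger2}-c^2),$$

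with $\dot S$ as in Eq. (6). The second term sums to $\mathcal E(n)$. The last term connects the vacuum to a state of energy $2E$, with squared matrix element $\dot S^2/8S^2$. Second-order perturbation theory, as in the cranking formula [21], gives

$$M(\omega)uu=\int_{\mathbf p}\frac{\dot S^2}{8ES^2}\,\frac{4E^2}{4E^2-(\omega+i0)^2}.\tag{S3}$$

At $\omega=0$ this is Eq. (6).

### Linear response at arbitrary wave vector

Let $\sigma=\ln n+2\sigma_k\cos(\mathbf k\cdot\mathbf r-\omega t)$ and $\mathbf v=2\mathbf v_k\cos(\mathbf k\cdot\mathbf r-\omega t)$, where $n$ is now a constant and $\omega\sigma_k=\mathbf k\cdot\mathbf v_k$. We have $h=-\nabla^2/2+\nabla^2\sigma/4+(\nabla\sigma)^2/8$. The first-order matrix elements between $\mathbf p$ and $\mathbf q=\mathbf p+\mathbf k$ are

$$\delta h=-\frac{k^2\sigma_k}4,\qquad \delta K=\frac{n\sigma_k}2(V_{\mathbf p}+V_{\mathbf q}),\qquad D=\frac i2\,\mathbf v_k\!\cdot\!(\mathbf p+\mathbf q).$$

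The second-order diagonal elements are $\delta h=k^2\sigma_k^2/4$ and $\delta K=n\sigma_k^2(2V_{\mathbf p}+V_{\mathbf p+\mathbf k}+V_{\mathbf p-\mathbf k})/4$. They shift the energy by $\int_{\mathbf p}[\delta h\,(1-S)^2/4S+\delta K\,(S-1)/2]$.

Insert $X_{\mathbf p}=\sqrt{S/2}\,(c_{\mathbf p}+c^\dagger_{-\mathbf p})$ and $P_{\mathbf p}=-i(c_{\mathbf p}-c^\dagger_{-\mathbf p})/\sqrt{2S}$. The components $e^{\mp i\omega t}$ then create pairs of energy $\Sigma=E_{\mathbf p}+E_{\mathbf q}$ with amplitudes $(Y\pm Z)/2$, where

$$Y=\sigma_k\,\frac{n(V_{\mathbf p}+V_{\mathbf q})S_{\mathbf p}S_{\mathbf q}+\frac{k^2}4(1-S_{\mathbf p}S_{\mathbf q})}{\sqrt{S_{\mathbf p}S_{\mathbf q}}},\qquad Z=-\frac{\mathbf v_k\!\cdot\!(\mathbf p+\mathbf q)\,(S_{\mathbf q}-S_{\mathbf p})}{2\sqrt{S_{\mathbf p}S_{\mathbf q}}}.$$

These pairs add $\frac18\int_{\mathbf p}\big[\frac{(Y+Z)^2}{\Sigma-\omega}+\frac{(Y-Z)^2}{\Sigma+\omega}\big]$ to the mean Lagrangian. After regrouping, the complete quadratic term is

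$$L_2=-\mathcal E_2+\frac14\int_{\mathbf p}\frac{\Sigma\,(Z+\omega Y/\Sigma)^2}{\Sigma^2-\omega^2},\tag{S4}$$

$$\mathcal E_2=\int_{\mathbf p}\Big\{\sigma_k^2\Big[\frac{k^2(1-S)^2}{16S}+\frac n8(S-1)(2V_{\mathbf p}+V_{\mathbf p+\mathbf k}+V_{\mathbf p-\mathbf k})\Big]-\frac{Y^2}{4\Sigma}\Big\}.\tag{S5}$$

As $k\to0$, we have $Y\to-2E\sigma_k\,n\partial_n\ln S$ and $Z\to-(\mathbf v_k\cdot\mathbf p)\,\mathbf k\cdot\nabla_{\mathbf p}\ln S$. So $i(Z+\omega Y/\Sigma)$ tends to the amplitude of $\dot S/S$. Equation (S4) thus confirms (S3) for plane waves. The limit applies when $k$ is small compared with the momenta of the pairs, which requires $c_0k\ll\omega$ and $k\ll c_0$.

### Static gradient term

The $k^0$ term of (S5) is $\sigma_k^2(n\partial_n)^2\mathcal E$, and the $k^2$ term is $\sigma_k^2\,Ckk$. Let a prime denote $\mathbf k\cdot\nabla_{\mathbf p}$, so that $e''=k^2$. Put $\ell=\ln S$ and $\Upsilon=(1-S^2)^2/S$. Center the last term of (S5) at $\mathbf p\pm\mathbf k/2$. This shift gives no surface term, because the leading integrand is even. Using $nV=e(1-S^2)/2S^2$, we obtain

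$$Ckk=\int_{\mathbf p}\Big\{-\frac{k^2}{16}(1-S)^2(2+S)+\frac{(nV)''}{16}(S^3+S-2)-\frac{e\Upsilon}{32}\Big(\ell''-\frac{E''}{2E}\Big)\Big\}.\tag{S6}$$

Since $E=e/S$,

$$e\Big(\ell''-\frac{E''}{2E}\Big)=\frac32e\ell''-\frac{k^2}2+e'\ell'-\frac12e\ell'^2,\qquad (nV)'=\frac{e'(1-S^2)}{2S^2}-\frac{e\ell'}{S^2}.$$

Integrate the terms with $(nV)''$ and $\ell''$ by parts:

$$Ckk=\int_{\mathbf p}\Big\{\frac{1+2S^2+5S^4}{32S}\,e\ell'^2+\frac{e'\Psi'}{64}+\frac{k^2}{64}\big[\Upsilon-4(1-S)^2(2+S)\big]\Big\},\tag{S7}$$

where $\Psi=\frac73S^3-6S+\frac1S+\frac83$. One more integration replaces $e'\Psi'$ by $-k^2\Psi$. The identity $\Upsilon-\Psi=-\frac43(1-S)^2(2+S)$ then gives Eq. (7). The surface terms vanish because $1-S=O(p^{-2})$ and $\Psi=O(p^{-4})$ at infinity, while $S\propto p$ at the origin.

### Stress tensor

Displace the fluid by a field $\boldsymbol\xi$, which preserves the continuity equation. The variations that follow a fluid element are

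$$\delta n=-n\nabla\!\cdot\!\boldsymbol\xi,\qquad \delta(d^3r)=\nabla\!\cdot\!\boldsymbol\xi\,d^3r,\qquad \delta(\partial_\alpha\sigma)=-\partial_\alpha\nabla\!\cdot\!\boldsymbol\xi-\partial_\alpha\xi_\beta\,\partial_\beta\sigma,$$

$$\delta u_{\alpha\beta}=d_t\partial_\alpha\xi_\beta+u_{\alpha\gamma}\partial_\gamma\xi_\beta-\partial_\alpha\xi_\gamma\,u_{\gamma\beta}.$$

Insert them into $\int L$ and integrate by parts. The result is $\delta\mathcal A_1=\int T_{qf}^{\alpha\beta}\partial_\alpha\xi_\beta$, with $T_{qf}$ given by Eq. (5). The same variation of $\mathcal A_0$ gives the other terms of the Euler equation (3). For potential (2), $\mathcal E\propto n^{5/2}$, $M\propto n^{1/2}$ and $C\propto n^{3/2}$, so that

$$L-n\partial_nL=\tfrac32\mathcal E+\tfrac14\Pi^{\alpha\beta}u_{\alpha\beta}+\tfrac14\boldsymbol\Xi\!\cdot\!\nabla\sigma .$$

### Integrals for the dipolar potential

Put $p_0=2c_0$ and $\varrho^2=p^2+p_0^2f$. Then $S=p/\varrho$ and $E=p\varrho/2$. From $\nabla_{\mathbf p}(f/p^2)=-2\mathbf b/p^3$ we find

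$$\mathbf k\!\cdot\!\nabla_{\mathbf p}S=\frac{p_0^2\,\mathbf k\!\cdot\!\mathbf b}{\varrho^3},\qquad \frac{\dot S}S=-\frac{p_0^2\lambda}{2\varrho^2}.\tag{S8}$$

The radial integrals in Eq. (7) are

$$\int_0^\infty\frac{(1+2S^2+5S^4)\,p\,dp}{\varrho^3}=\frac5{p_0\sqrt f},\qquad\int_0^\infty(1-S)^2(2+S)\,p^2dp=\frac23p_0^3f^{3/2}.$$

They give $G$ in Eq. (8). In Eq. (S3), the substitution $\varrho=p_0\sqrt f\,z$ gives Eq. (11), with

$$F(y)=3\int_1^\infty\frac{(z^2-1)\,dz}{z^2\,[z^2(z^2-1)-(y+i0)^2]}.\tag{S9}$$

The integrand has the partial fractions

$$\frac1{y^2z^2}+\frac{y^2}W\Big[\frac1{R^2(z^2-R-i0)}-\frac1{(R-1)^2(z^2+R-1)}\Big],$$

which integrate to Eq. (12).

To obtain Eq. (9), write $\hat{\mathbf p}_\perp=\sqrt{1-x^2}\,\mathbf e$ with a unit vector $\mathbf e$. Then

$$\lambda=A_zu_{zz}+A_\perp u_{ii}+2x\sqrt{1-x^2}\,e_i(B_\perp u_{iz}+B_zu_{zi})+2B_\perp(1-x^2)\,e_i\bar u_{ij}e_j.\tag{S10}$$

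The different azimuthal harmonics are orthogonal, and $(e_i\bar u_{ij}e_j)^2$ averages to $\bar u_{ij}\bar u_{ij}/4$. This gives the table. Equation (10) follows from $B_\perp-B_z=3\epsilon$.

All the coefficients are combinations of $I_j=\int_0^1x^{2j}f^{-3/2}dx$. Integration of $(x^{2j+1}f^{-1/2})'$ gives the recursion

$$(2j+1)(1-\epsilon)I_j+6j\epsilon I_{j+1}=\frac1{\sqrt{1+2\epsilon}},\qquad I_1=\frac1{3\epsilon}\Big[\frac{\operatorname{arsinh}\sqrt{3\epsilon/(1-\epsilon)}}{\sqrt{3\epsilon}}-\frac1{\sqrt{1+2\epsilon}}\Big].\tag{S11}$$

As $\epsilon\to1$, we have $6\sqrt3\,I_1\simeq\ln\frac{12}{1-\epsilon}-2$ and $6\sqrt3\,I_j\to1/(j-1)$ for $j\ge2$. The terms $(1-\epsilon)I_1$ and $(1-\epsilon)^2I_0$ vanish. This gives the last column of the table.

For $\omega\gg c_0k$, the linearized equations give the density response $nk^2/[\omega^2(1+k^2M_L/n)]$, where $M_L$ is Eq. (11) for $u=\hat{\mathbf k}\hat{\mathbf k}$. Hence $\mathcal S=k^4\operatorname{Im}M_L/\pi\omega^2$, which is Eq. (16).

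In the range of Eq. (17), small $x$ dominate. There $f\simeq3x^2$, and $\lambda_k^2$ averages to $18x^2\sin^2\theta\cos^2\theta$. Now use $|dx/x|=dy/2y$ and

$$\int_0^\infty\frac{y\,dy}{WR^{5/2}}=\frac12\int_1^\infty\frac{dR}{R^{5/2}}=\frac13 .$$

This gives Eq. (17).

### Damping near the threshold

In density and phase variables the interaction is exactly quadratic. The cubic Hamiltonian is $\frac12\int\delta n\,(\nabla\phi)^2$ plus a Bohm term [11]. For $k,c_\perp\ll c_z\cos\theta$, the Bohm term is smaller by $k^2/(c_z\cos\theta)^2$.

A phonon has density amplitude $\sqrt{nS}$ and velocity amplitude $\sqrt{S/n}\,\mathbf w_{\mathbf p}$, where $\mathbf w_{\mathbf p}=E\mathbf p/p^2$. With $\mathbf q=\mathbf k-\mathbf p$, the golden rule gives

$$\Gamma=\frac\pi2\int_{\mathbf p}\frac{S_{\mathbf k}S_{\mathbf p}S_{\mathbf q}}n\,(\mathbf w_{\mathbf p}\!\cdot\!\mathbf w_{\mathbf q}+\mathbf w_{\mathbf k}\!\cdot\!\mathbf w_{\mathbf p}+\mathbf w_{\mathbf k}\!\cdot\!\mathbf w_{\mathbf q})^2\,\delta(E_{\mathbf k}-E_{\mathbf p}-E_{\mathbf q}).$$

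Put $p_z=\zeta k_z$, $\bar\zeta=1-\zeta$ and $w=\zeta\bar\zeta$. Energy conservation confines $\zeta$ to $(0,1)$, apart from end regions of vanishing width $\Delta_{\mathbf k}^2/c_z^2k_z^2$. In this interval $E_{\mathbf p}\simeq c_zp_z+\Delta_{\mathbf p}^2/(2c_zp_z)$. Therefore

$$\Gamma=\frac{c_z^2k_z^3}{64\pi^2nk^2}\int_0^1d\zeta\int d^2p_\perp\,\frac{N^2}{wp^2q^2}\;\delta\Big(\Delta_{\mathbf k}^2-\frac{\Delta_{\mathbf p}^2}\zeta-\frac{\Delta_{\mathbf q}^2}{\bar\zeta}\Big),\tag{S12}$$

$$N=wk^2\,\mathbf p\!\cdot\!\mathbf q+\zeta q^2\,\mathbf k\!\cdot\!\mathbf p+\bar\zeta p^2\,\mathbf k\!\cdot\!\mathbf q .$$

At $c_\perp=0$ the double integral scales as $k^2$, so $\Gamma\propto k^3$. Its coefficient is finite and positive. The function $p^4/\zeta+q^4/\bar\zeta$ is convex in $\mathbf p_\perp$ and is less than $k^4$ at $\mathbf p=\zeta\mathbf k$, so the energy shell is a regular closed curve. For $\zeta\to0$ and $\theta\ne0$, the shell is $p^4=4\zeta k^2\,\mathbf k_\perp\cdot\mathbf p_\perp$ and $N\simeq k^2p^2$. The inner integral then tends to $4\pi k^2/3$. The end $\zeta\to1$ is symmetric.

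For $\theta=0$, put $s=p_\perp^2/k^2$ and $\eta=4c_\perp^2/k^2$. The argument of the delta function becomes $k^4[3w^2-(2w+\eta)s-s^2]/4w$, and $N=k^4[3w^2+(1-3w)s]$. This gives Eq. (18), with

$$\Phi(\eta)=\int_0^1\frac{4\,[3w^2+(1-3w)s]^2\,d\zeta}{(2w+2s+\eta)(\zeta^2+s)(\bar\zeta^2+s)},\qquad s^2+(2w+\eta)s=3w^2,\quad s>0.\tag{S13}$$

At $\eta=0$ the root is $s=w$, and the integrand is identically one.

For $k\ll c_\perp$ and any $\theta$, the decay is collinear. Then $N=3w^2k^4$, and the delta function integrates to $\pi w/c_\perp^2$. The result is

$$\Gamma=\frac{3c_z^2k^5\cos^3\theta}{640\pi nc_\perp^2},$$

in agreement with Eq. (3.25) of Ref. [11] for a dilute gas with $\epsilon\to1$.

### Creation of quasiparticles by shear

Return to the oscillators (S2), which are exact at any rate of deformation. Let $u_{zx}=\Omega$ and $u_{zy}=0$, and let the other components of $u$ be at most of order $\Omega$. A mode crosses the soft plane $p_z=0$ with $\dot p_z=-\Omega p_x$. During the crossing $e$ and $\mathbf p_\perp$ are nearly constant, so

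$$\ddot X+(\Delta_{\mathbf p_\perp}^2+\alpha^2t^2)X=0,\qquad \alpha=c_z\Omega|p_x|.$$

An oscillator of this form that starts in its adiabatic ground state ends with mean occupation $\exp(-\pi\Delta^2/\alpha)$. This is the standard solution for the parabolic barrier [22]. The number of modes that cross per unit volume and time is $\Omega|p_x|\,d^2p_\perp/(2\pi)^3$. Together these give the integral in Eq. (19).

The relevant momenta are $p_\perp\sim\min[(c_z\Omega)^{1/3},\,c_z\Omega/c_\perp^2]$, and the crossing lasts a time $\alpha^{-1/2}$. The changes of $e$ and $\mathbf p_\perp$ in this time are small if $\Omega\ll c_zp_\perp$. This holds for $c_\perp\ll c_z$ and $\Omega\ll c_z^2$.

For the two limits we keep only one term of $\Delta^2$. With $\varphi$ the azimuth, the integral $\int p^2dp$ of the exponential equals $2(c_z\Omega|\cos\varphi|/\pi c_\perp^2)^3$ in the first case and $4c_z\Omega|\cos\varphi|/3\pi$ in the second. Integration over $\varphi$ completes Eq. (19).

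### The source term in the third rank tensor equation

In Ref. [14] the fluctuations are driven by the term of order $\hbar^2$ in the equation for the third moment. With a factorized pair density, this term is

$$\tfrac14\,n\,\partial_\alpha\partial_\beta\partial_\gamma(V*n).\tag{S14}$$

For a smooth short-range potential $U$, the coefficient of $\partial_\delta n$ in its gradient expansion is proportional to $\int r_\delta\,\partial_\alpha\partial_\beta\partial_\gamma U\,d^3r$. This integral vanishes after two integrations by parts. Hence the constant $g_2$ that multiplies $\partial_\delta n$ is zero.

The rest of (S14), including its dipolar part, does not describe depletion. For any wave function $\psi=\sqrt n\,e^{i\phi}$,

$$\psi^*(\mathbf r-\tfrac{\mathbf y}2)\,\psi(\mathbf r+\tfrac{\mathbf y}2)=n\exp\Big[i\,\mathbf y\!\cdot\!\nabla\phi+\tfrac18(\mathbf y\!\cdot\!\nabla)^2\sigma+\tfrac i{24}(\mathbf y\!\cdot\!\nabla)^3\phi+\dots\Big].$$

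Its third central moment is therefore $Q_0^{\alpha\beta\gamma}=-\frac n4\partial_\alpha\partial_\beta v_\gamma$. The mean-field force $\partial_t\mathbf v=-\nabla(V*n)+\dots$ contributes exactly (S14) to $\partial_tQ_0$. Once $Q_0$ is subtracted, no source is left for the fluctuation part of the third moment. The actual fluctuation stress comes from pair correlations, which (S1) retains.
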